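\documentclass[letterpaper, 11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[implicit=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\jb}[1]{\langle #1\rangle}
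\newcommand{\D}{\langle\nabla\rangle}
\newcommand{\wick}[1]{\,{:}#1{:}\,}
\newcommand{\vect}[2]{\begin{pmatrix} #1 \\ #2 \end{pmatrix}}
\DeclareMathOperator{\Law}{Law}

\begin{document}
\baselineskip = 14pt

\title[A short proof of quasi-invariance for SDNLW on $\T^2$]
{A short proof of quasi-invariance of the Gaussian measure for the stochastic cubic wave equation in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forlano and Tolomeo proved that, for every $s>0$, the flow of
$\partial_t^2u+\partial_tu+u-\Delta u+u^3=\sqrt2\langle\nabla\rangle^{-s}\xi$ on $\mathbb T^2$
leaves the Gaussian equilibrium of the linear equation quasi-invariant. We give a short proof of this theorem. Each Fourier projection of the solution solves a finite-dimensional Langevin equation, up to a drift that Girsanov's theorem removes at a cost independent of the dimension. The bound on this cost comes down to the convergence of one explicit series.
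\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the stochastic damped nonlinear wave equation (SDNLW)
\begin{equation}\label{SDNLW}
\begin{cases}
\dt^2u+\dt u+u-\Delta u+u^3=\sqrt2\,\D^{-s}\xi\\
(u,\dt u)|_{t=0}=\uu_0
\end{cases}
\qquad (t,x)\in\R_+\times\T^2,
\end{equation}
with $s>0$, $\D=(1-\Delta)^{1/2}$, and a space-time white noise $\xi=\dt W$. In terms of the pair $\uu=(u,v)$, it reads
\begin{equation}\label{system}
du=v\,dt,\qquad dv=-\big(v+\D^2u+u^3\big)dt+\sqrt2\,\D^{-s}dW.
\end{equation}
Without the cubic term, this system preserves the Gaussian measure
\begin{equation}\label{mus}
\vec\mu_s=\Law\big(\D^{-1-s}\eta_1,\ \D^{-s}\eta_2\big),
\end{equation}
where $\eta_1,\eta_2$ are independent real white noises on $\T^2$. Its formal density is proportional to $\exp(-\frac12\|u\|_{H^{1+s}}^2-\frac12\|v\|_{H^s}^2)$.

Forlano and Tolomeo \cite{FT1} constructed the global flow $\Phi_t(\uu_0;\xi)$ of \eqref{SDNLW} and showed that it has a unique invariant measure. No formula for that measure is known, since the noise is coloured and the damping is not. It is therefore natural to compare the nonlinear flow with $\vec\mu_s$. For deterministic Hamiltonian PDEs, the study of such questions goes back to Tzvetkov \cite{Tz}, and wave equations were treated in \cite{OTz, GOTW, STX}. For \eqref{SDNLW}, the following result is the main theorem of \cite{FT}.

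\begin{theorem}[Forlano--Tolomeo]\label{THM:QI}
Let $s>0$, and let $\uu_0$ have law $\vec\mu_s$ and be independent of $\xi$. Then $\Law(\Phi_t(\uu_0;\xi))\ll\vec\mu_s$ for every $t\ge0$.
\end{theorem}

The only earlier proof that we know of is the one in \cite{FT}, which adapts the deterministic method. It constructs a weighted Gaussian measure by the Bou\'e--Dupuis formula and proves an energy estimate by paradifferential calculus. It then studies the Fokker--Planck equation of a Galerkin approximation for short times, and iterates localised $L^p$ bounds on the densities along a semigroup lifted to the space of data and noises.

Our aim is to prove Theorem~\ref{THM:QI} without any of these steps, and without quoting any result of \cite{FT, FT1}. Apart from textbook stochastic calculus, we use Sobolev embedding, the fractional Leibniz rule, the second moment of Wick products, and the invariance of Gibbs measures for Langevin equations in finite dimensions.

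\subsection{Outline of the proof}

Girsanov's theorem allows us to remove from \eqref{system} any adapted drift in $L^2_tH^s_x$. It does not apply directly to $u^3$, because the solution just fails to lie in $H^s$. On the other hand, a drift which is a \emph{gradient} for the $H^s$ inner product does not need to be removed. It turns the linear system into a Langevin equation, whose invariant measure is explicit. So we look for a splitting of $u^3$ into a gradient and an element of $H^s$.

Let $u_N=\Pi_Nu$ be the projection of the solution to frequencies $|n|\le N$. With a constant $\sigma_N\sim\log N$, we take
\[
R_N(f)=\frac12\int_{\T^2}f^3\,\D^{2s}f\,dx-\frac32\sigma_N\int_{\T^2}f^2\,dx,
\qquad
\Pi_N(u^3)=\nabla R_N(u_N)+b_N .
\]
The main part of $b_N$ is a Wick-ordered cubic polynomial $B_N(u_N)$ with symbol
\begin{equation}\label{symbol}
m(n_1,n_2,n_3)=1-\frac{\jb{n_1}^{2s}+\jb{n_2}^{2s}+\jb{n_3}^{2s}}{\jb{n_1+n_2+n_3}^{2s}} .
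\end{equation}
This symbol is small when one frequency dominates the other two, and so $B_N(u_N)$ is bounded in $H^{s+\eps}$. Moreover, $R_N(f)=-\frac14\jb{B_N(f),f}_{H^s}$. Thus one estimate on $B_N$ controls both the potential and the drift. In Section~\ref{SEC:pot}, we deduce that
\begin{equation}\label{YN}
Y_N:=|R_N(u_N(0))|+|R_N(u_N(T))|+\int_0^T\|b_N(t)\|_{H^s}^2\,dt
\end{equation}
is bounded in probability, uniformly in $N$. In Section~\ref{SEC:transport}, we use Girsanov's theorem to show that
\[
\PP\big(\Pi_N\uu(T)\in F,\ Y_N\le K\big)\le e^K\,\vec\mu_s\big(\Pi_N^{-1}F\big)^{1/2}
\]
for every Borel set $F$. The theorem follows on sending first $N$ and then $K$ to infinity.

Two features keep the argument short. First, the drift $b_N$ only has to be adapted, so we can project the true solution and never approximate the equation. Second, the weight $e^{-R_N}$ is only evaluated at the two ends of a trajectory, on the event $\{Y_N\le K\}$. Hence we do not need it to be integrable.

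\subsection{Further remarks}

\begin{remark}
The potential $R_N$ is a variant of the renormalised correction to the energy that was introduced by Oh and Tzvetkov \cite{OTz} and used in \cite{GOTW, STX, FT}. The two have the same leading part $\frac32\int\big((\D^sf)^2-\sigma_N\big)f^2dx$. We chose the present form because of the identity relating $R_N$ to $B_N$.

The idea of comparing an SPDE, by Girsanov's theorem, with a \emph{nonlinear} equation whose invariant measure is known comes from the work of Coe, Hairer and Tolomeo \cite{CHT} on the stochastic Navier--Stokes equations. They extend the time-shifted method of Mattingly and Suidan \cite{MS}, and their reference equation preserves the Gaussian measure. Here the reference equation is a Langevin equation, and no time shift is needed. See also \cite{GK} for an entropy method for Cameron--Martin perturbations of the KPZ equation. The localisation of the drift in Proposition~\ref{PROP:Girsanov} is classical \cite[Chapter 7]{LS}, and the Hilbert--Schmidt bound for the mixed terms in Lemma~\ref{LEM:B} is in the spirit of Bourgain \cite{Bo96}.
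\end{remark}

\begin{remark}
Our proof relies on the noise. Unlike the energy estimate of \cite{FT}, it does not give quasi-invariance for the deterministic wave equation. It also leaves open whether the invariant measure of \eqref{SDNLW} is absolutely continuous with respect to $\vec\mu_s$.
\end{remark}

\begin{remark}
We regard all laws as Borel measures on $L^2\times H^{-1}$. In \cite{FT}, they are placed on a Polish space $X^\al$ that is continuously embedded in $L^2\times H^{-1}$. Borel subsets of such a space are Borel in $L^2\times H^{-1}$ by the Lusin--Souslin theorem, so the conclusion holds on $X^\al$ as well.
\end{remark}

\section{Preliminaries}

\noindent{\bf Notations.}
We take $\T^2=\R^2/\Z^2$. All frequencies range over $2\pi\Z^2$, so that $f=\sum_n\ft f(n)e^{in\cdot x}$ and $\D$ has symbol $\jb n=(1+|n|^2)^{1/2}$. For an integer $N\ge1$, let $\Pi_N$ be the projection to frequencies $|n|\le N$, acting on pairs componentwise. Let $\V_N$ be the space of real-valued functions in its range, \emph{equipped with the $H^s$ inner product}. Throughout, we fix
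\[
\eps=\tfrac15\min(s,1),\qquad \al=s-\eps .
\]
Implicit constants may depend on $s$, but never on $N$. We write $(\F_t)_{t\ge0}$ for the augmented filtration generated by $\uu_0$ and the cylindrical Wiener process $W$.

\subsection{Function spaces}

Let $\|f\|_{W^{r,p}}=\|\D^rf\|_{L^p}$, $H^r=W^{r,2}$ and $\HH^r=H^r\times H^{r-1}$. We use the Sobolev embeddings $H^{r+2/3}\subset W^{r,6}$ and, for $rp>2$, $W^{r,p}\subset L^\infty$. The fractional Leibniz rule \cite[Proposition 1]{BOZ} states that
\[
\|fg\|_{W^{r,p}}\les\|f\|_{W^{r,p_1}}\|g\|_{L^{p_2}}+\|f\|_{L^{p_1}}\|g\|_{W^{r,p_2}}
\]
for $r>0$ and $1<p,p_1,p_2<\infty$ with $\frac1p=\frac1{p_1}+\frac1{p_2}$. Two applications of it give
\begin{equation}\label{Leibniz}
\|f^3\|_{H^r}\les\|f\|_{W^{r,6}}^3 .
\end{equation}

\subsection{A multiplier estimate}

The next lemma contains the only cancellation that we need.

\begin{lemma}\label{LEM:sum}
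Let $m$ be as in \eqref{symbol}, and write $n=n_1+n_2+n_3$. Then
\[
\mathfrak S:=\sum_{n_1,n_2,n_3}\omega(n_1,n_2,n_3)^2<\infty,
\qquad\text{where}\quad
\omega:=\frac{\jb n^{s+\eps}\,|m(n_1,n_2,n_3)|}{(\jb{n_1}\jb{n_2}\jb{n_3})^{1+\al}} .
\]
\end{lemma}

\begin{proof}
By symmetry, we may assume $|n_1|\ge|n_2|\ge|n_3|$. With $d:=\jb n^{2s}-\sum_{j=1}^3\jb{n_j}^{2s}$, we have
\[
\omega=\jb n^{-s+\eps}\,|d|\,(\jb{n_1}\jb{n_2}\jb{n_3})^{-1-s+\eps}.
\]

Suppose first that $|n_2|\le\frac14|n_1|$. Then $|n-n_1|\le2|n_2|\le\frac12|n_1|$, so $\jb n\sim\jb{n_1}$. The mean value theorem and $3\eps\le\min(1,2s)$ give
\[
|d|\les\jb{n_1}^{2s-1}\jb{n_2}+\jb{n_2}^{2s}\les\jb{n_1}^{2s-3\eps}\jb{n_2}^{3\eps}.
\]
Hence $\omega\les\jb{n_1}^{-1-\eps}\jb{n_2}^{-1-s+4\eps}\jb{n_3}^{-1-s+\eps}$.

Suppose next that $|n_2|>\frac14|n_1|$. Then $\jb n\les\jb{n_1}\sim\jb{n_2}$ and $|d|\les\jb{n_2}^{2s}$. Since $3\eps<1$,
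\[
\omega\les\jb n^{-s+\eps}\jb{n_2}^{-2+2\eps}\jb{n_3}^{-1-s+\eps}
\les\jb n^{-1-s+4\eps}\jb{n_2}^{-1-\eps}\jb{n_3}^{-1-s+\eps}.
\]

As $s\ge5\eps$, all exponents in the two final bounds are at most $-1-\eps$. We sum over $(n_1,n_2,n_3)$ in the first case and over $(n,n_2,n_3)$ in the second, using $\sum_k\jb k^{-2-2\eps}<\infty$.
\end{proof}

\subsection{The Gaussian measure and the Langevin equation}

Let $\zeta$ be the first component of a sample of $\vec\mu_s$. For each $x\in\T^2$, the random variables $\D^\al\zeta(x)$ and $(\zeta-\Pi_N\zeta)(x)$ are centred Gaussians, with variances $\sum_n\jb n^{-2-2\eps}<\infty$ and $\sum_{|n|>N}\jb n^{-2-2s}\les N^{-2s}$ respectively. Taking moments and integrating in $x$, we obtain
\begin{equation}\label{gauss}
\E\|\zeta\|_{W^{\al,p}}^p<\infty\quad(2\le p<\infty),
\qquad
\E\|\zeta-\Pi_N\zeta\|_{L^6}^6\les N^{-6s}.
\end{equation}

Fix $N$, and let $\zeta_n$ be the Fourier coefficients of $\Pi_N\zeta$. For $|k|\le N$, we have $\E[\zeta_k\zeta_\ell]=\jb k^{-2-2s}\ind_{\{k+\ell=0\}}$. The Wick products are given by $\wick{\zeta_k}=\zeta_k$ and
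\begin{align*}
\wick{\zeta_k\zeta_\ell}&=\zeta_k\zeta_\ell-\E[\zeta_k\zeta_\ell],\\
\wick{\zeta_k\zeta_\ell\zeta_n}&=\zeta_k\zeta_\ell\zeta_n-\E[\zeta_k\zeta_\ell]\zeta_n-\E[\zeta_k\zeta_n]\zeta_\ell-\E[\zeta_\ell\zeta_n]\zeta_k,
\end{align*}
and the empty product is $1$. By Wick's theorem \cite[Theorem 3.9]{Janson}, for deterministic symmetric coefficients $a$,
\begin{equation}\label{Wick}
\E\Big|\sum_{n_1,\dots,n_j}a(n_1,\dots,n_j)\wick{\zeta_{n_1}\cdots\zeta_{n_j}}\Big|^2
\le j!\sum_{n_1,\dots,n_j}|a(n_1,\dots,n_j)|^2\prod_{i=1}^j\jb{n_i}^{-2-2s}.
\end{equation}

Finally, we recall a classical fact; see \cite[Section 6.1]{Pav}.

\begin{lemma}\label{LEM:Langevin}
Let $V$ be a finite-dimensional Euclidean space, $A$ a symmetric positive definite operator on $V$, and $\beta$ a standard Brownian motion in $V$. Let $\gamma$ be the probability measure on $V\times V$ with density proportional to $\exp(-\frac12|Ax|^2-\frac12|y|^2)$. For every $R\in C_c^\infty(V)$, the finite measure $e^{-R(x)}\gamma(dx,dy)$ is invariant for the equation
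\begin{equation}\label{Langevin}
dx=y\,dt,\qquad dy=-\big(y+A^2x+\nabla R(x)\big)dt+\sqrt2\,d\beta .
\end{equation}
\end{lemma}

Indeed, the coefficients are smooth and globally Lipschitz, and the generator is the sum of the Hamiltonian vector field of $\frac12|Ax|^2+R(x)+\frac12|y|^2$ and the Ornstein--Uhlenbeck operator $\Delta_y-y\cdot\nabla_y$. Each of these preserves the measure. We will always work with
\begin{equation}\label{choice}
V=\V_N,\qquad A=\D,\qquad\beta=\D^{-s}\Pi_NW,\qquad\gamma=(\Pi_N)_*\vec\mu_s .
\end{equation}
Note that $\beta$ is a standard Brownian motion for the $H^s$ inner product.

\section{The flow for \texorpdfstring{\eqref{SDNLW}}{(1.1)}}

Let $S(t)$ be the propagator of the equation $\dt^2u+\dt u+\D^2u=0$. It is a strongly continuous group on every $\HH^r$. The linear solution
\[
\zz(t)=(z(t),\dt z(t)):=S(t)\uu_0+\int_0^tS(t-t')\vect{0}{\sqrt2\,\D^{-s}dW(t')}
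\]
is a continuous adapted process in $\HH^0$. By Lemma~\ref{LEM:Langevin} with $R=0$, applied to each $\Pi_N\zz$, we have
\begin{equation}\label{stat}
\Law(\zz(t))=\vec\mu_s\qquad\text{for every }t\ge0.
\end{equation}
As in \cite{FT1, FT}, the solution of \eqref{SDNLW} is defined through the first-order expansion \cite{Bo96, DPD}. That is, $\Phi_t(\uu_0;\xi)=\uu(t):=\zz(t)+\ww(t)$, where $\ww=(w,\dt w)$ solves
\begin{equation}\label{weqn}
\ww(t)=-\int_0^tS(t-t')\vect{0}{(z+w)^3(t')}dt' .
\end{equation}
Well-posedness of \eqref{weqn} is known \cite{FT1}. We include the short proof, whose energy estimate is due to Burq and Tzvetkov \cite{BT}.

\begin{proposition}\label{PROP:flow}
Almost surely, \eqref{weqn} has a unique solution in $C(\R_+;\HH^1)$. This solution is adapted and belongs to $C(\R_+;\HH^{1+\al})$.
\end{proposition}

\begin{proof}
By \eqref{gauss}, \eqref{stat}, Fubini's theorem and Sobolev embedding, $z$ almost surely belongs to $L^3_{\rm loc}(\R_+;L^\infty\cap W^{\al,6})$. Fix such a realisation. Since $H^1\subset L^6$, Picard iteration gives a unique local solution in $\HH^1$, which extends for as long as its norm stays bounded. It is adapted, because $\ww(t)$ is a measurable function of $z|_{[0,t]}$. The energy $\mathcal E=1+\frac12\|w\|_{H^1}^2+\frac12\|\dt w\|_{L^2}^2+\frac14\|w\|_{L^4}^4$ satisfies
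\begin{align*}
\frac{d\mathcal E}{dt}&\le-\int_{\T^2}\dt w\,\big((z+w)^3-w^3\big)dx\\
&\les\|\dt w\|_{L^2}\big(\|z\|_{L^\infty}^3+\|z\|_{L^\infty}\|w\|_{L^4}^2\big)
\les\big(1+\|z\|_{L^\infty}^3\big)\mathcal E ,
\end{align*}
so the solution is global by Gronwall's inequality.

Now suppose that $0<r\le\al$ and $w\in C(\R_+;H^{r+2/3})$. Then $z+w\in L^3_{\rm loc}(\R_+;W^{r,6})$, so \eqref{Leibniz} and \eqref{weqn} give $\ww\in C(\R_+;\HH^{r+1})$. We start from $r=\min(\al,\frac13)$ and raise $r$ by at most $\frac13$ at each step. After finitely many steps we reach $r=\al$.
\end{proof}

\section{The modified potential and sample path properties}\label{SEC:pot}

\subsection{The modified potential}

Let $\sigma_N=\sum_{|k|\le N}\jb k^{-2}$. For $f\in\V_N$, define
\begin{align*}
R_N(f)&:=\frac12\int_{\T^2}f^3\,\D^{2s}f\,dx-\frac32\sigma_N\int_{\T^2}f^2\,dx,\\
B_N(f)&:=f^3-\D^{-2s}\big(3f^2\,\D^{2s}f-6\sigma_Nf\big).
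\end{align*}
For $h\in\V_N$, the derivative of $R_N$ at $f$ in the direction $h$ is
\[
\frac12\int_{\T^2}\Big(\D^{2s}(f^3)+3f^2\,\D^{2s}f-6\sigma_Nf\Big)h\,dx
=\big\langle f^3-\tfrac12B_N(f),\,h\big\rangle_{H^s}.
\]
Together with a direct computation of $\jb{B_N(f),f}_{H^s}$, this gives the two identities
\begin{equation}\label{identities}
\nabla R_N(f)=\Pi_N\big(f^3-\tfrac12B_N(f)\big),
\qquad
R_N(f)=-\tfrac14\jb{B_N(f),f}_{H^s},
\end{equation}
where $\nabla$ is the gradient in $\V_N$.

We now estimate $B_N$ at a Gaussian field plus a smoother function $h$. The bound holds for all $h$ at once, so $h$ may later depend on the field.

\begin{lemma}\label{LEM:B}
Let $\zeta$ be the first component of a sample of $\vec\mu_s$. For each $N$, there is a continuous function $\Theta_N:\V_N\to\R_+$ such that $\E\,\Theta_N(\Pi_N\zeta)^2\le10\,\mathfrak S$ and
\[
\|B_N(\Pi_N\zeta+h)\|_{H^{s+\eps}}\le\Theta_N(\Pi_N\zeta)\,\big(1+\|h\|_{H^{1+\al}}\big)^3
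\qquad\text{for all }h\in\V_N .
\]
\end{lemma}

\begin{proof}
In this proof, $k,n_1,n_2,n_3$ have modulus at most $N$, so all sums are finite. With $m$ as in \eqref{symbol}, the $n$th Fourier coefficient of $B_N(f)$ is
\begin{equation}\label{BFourier}
\sum_{n_1+n_2+n_3=n}m(n_1,n_2,n_3)\ft f(n_1)\ft f(n_2)\ft f(n_3)+6\sigma_N\jb n^{-2s}\ft f(n).
\end{equation}
Insert $\ft f(n_i)=\zeta_{n_i}+\ft h(n_i)$, expand, and rewrite the products of the $\zeta_{n_i}$ as Wick products. There are three ways to contract two of the factors. Since $m(k,-k,n)=-2\jb k^{2s}\jb n^{-2s}$, each of them contributes
\[
\sum_km(k,-k,n)\jb k^{-2-2s}\ft f(n)=-2\sigma_N\jb n^{-2s}\ft f(n).
\]
These three contributions cancel the last term of \eqref{BFourier}. By the symmetry of $m$, what remains is
\begin{equation}\label{expansion}
\sum_{j=0}^3\binom3j\sum_{n_{j+1},\dots,n_3}G_j(n;n_{j+1},\dots,n_3)\prod_{i>j}\ft h(n_i),
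\end{equation}
where
\[
G_j(n;n_{j+1},\dots,n_3):=\sum_{n_1,\dots,n_j}\ind_{\{n_1+n_2+n_3=n\}}\,m(n_1,n_2,n_3)\wick{\zeta_{n_1}\cdots\zeta_{n_j}} .
\]
Apply the Cauchy--Schwarz inequality in $n_{j+1},\dots,n_3$. The $j$th term of \eqref{expansion} then defines a function whose $H^{s+\eps}$ norm is at most $\binom3j\Theta_{N,j}\|h\|_{H^{1+\al}}^{3-j}$, where
\[
\Theta_{N,j}^2:=\sum_{n}\sum_{n_{j+1},\dots,n_3}\jb n^{2s+2\eps}\,|G_j(n;n_{j+1},\dots,n_3)|^2\prod_{i>j}\jb{n_i}^{-2-2\al}.
\]
By \eqref{Wick}, the inequality $\al<s$ and Lemma~\ref{LEM:sum}, we have $\E\,\Theta_{N,j}^2\le j!\,\mathfrak S$. The lemma follows with $\Theta_N=\max_{0\le j\le3}\Theta_{N,j}$.
\end{proof}

\subsection{Pathwise properties}

Write $u_N,v_N,z_N,w_N$ for the projections of $u,v,z,w$ under $\Pi_N$. Applying $\Pi_N$ to the mild form of \eqref{system} and using \eqref{identities}, we find
\begin{equation}\label{projected}
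du_N=v_N\,dt,\qquad
dv_N=-\big(v_N+\D^2u_N+\nabla R_N(u_N)+b_N\big)dt+\sqrt2\,\D^{-s}\Pi_NdW,
\end{equation}
where
\[
b_N:=\Pi_N(u^3-u_N^3)+\tfrac12\Pi_NB_N(u_N).
\]
The drift $b_N$ is progressively measurable, being a Borel function of the continuous adapted process $u$.

\begin{proposition}\label{PROP:tight}
Let $T>0$, and let $Y_N$ be as in \eqref{YN}. Then $Y_N<\infty$ almost surely, and
\[
\delta(K):=\sup_{N\ge1}\PP(Y_N>K)\longrightarrow0\qquad\text{as }K\to\infty .
\]
\end{proposition}

\begin{proof}
Set $\kappa:=1+\sup_{0\le t\le T}\|w(t)\|_{H^{1+\al}}$, which is almost surely finite by Proposition~\ref{PROP:flow}. At each time $t$, set
\[
Z_N:=1+\Theta_N(z_N)+\|z\|_{H^\al}+\big(\|z\|_{L^6}+N^s\|z-z_N\|_{L^6}\big)^3 .
\]
By \eqref{stat}, \eqref{gauss} and Lemma~\ref{LEM:B}, we have $\sup_{N,t}\E\,Z_N(t)^2<\infty$.

Let $0\le t\le T$. Lemma~\ref{LEM:B} with $h=w_N(t)$ and the second identity in \eqref{identities} give
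\[
\|B_N(u_N)\|_{H^{s+\eps}}\le\kappa^3Z_N,
\qquad
|R_N(u_N)|\le\|B_N(u_N)\|_{H^{s+\eps}}\|u_N\|_{H^{s-\eps}}\le\kappa^4Z_N^2 .
\]
Since $H^{2/3}\subset L^6$ and $s+\frac23\le1+\al$, we also have $\|w\|_{L^6}+N^s\|w-w_N\|_{L^6}\les\kappa$. Hence, by H\"older's inequality,
\[
\|\Pi_N(u^3-u_N^3)\|_{H^s}\les N^s\|u^3-u_N^3\|_{L^2}
\les\big(\|u\|_{L^6}+N^s\|u-u_N\|_{L^6}\big)^3\les\kappa^3Z_N .
\]
Altogether,
\[
Y_N\les\kappa^6\Big(Z_N(0)^2+Z_N(T)^2+\int_0^TZ_N(t)^2\,dt\Big),
\]
and the expectation of the bracket is bounded uniformly in $N$. By Markov's inequality, $\delta(K)\le\PP(\kappa^6>K^{1/2})+C(s,T)K^{-1/2}$, which tends to $0$.
\end{proof}

\section{On the transported measure}\label{SEC:transport}

\subsection{Comparison with the Langevin equation}

The constants in the following estimate depend neither on the dimension nor on the potential.

\begin{proposition}\label{PROP:Girsanov}
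Let $V$, $A$, $\gamma$ be as in Lemma~\ref{LEM:Langevin}, and let $R\in C^\infty(V)$. Let $\beta$ be a standard $(\F_t)$-Brownian motion in $V$, and let $b$ be progressively measurable with $\int_0^T|b_t|^2dt<\infty$ almost surely. Suppose that $X=(x,y)$ is a continuous adapted process with $\Law(X_0)=\gamma$ and
\[
dx=y\,dt,\qquad dy=-\big(y+A^2x+\nabla R(x)+b\big)dt+\sqrt2\,d\beta\qquad\text{on }[0,T].
\]
Set $Y:=|R(x_0)|+|R(x_T)|+\int_0^T|b_t|^2dt$. Then, for every $K>0$ and every Borel function $\varphi:V\times V\to[0,1]$,
\[
\E\big[\varphi(X_T)\ind_{\{Y\le K\}}\big]\le e^K\Big(\int\varphi\,d\gamma\Big)^{1/2}.
\]
\end{proposition}

\begin{proof}
Let $\theta_t=b_t/\sqrt2$ if $\int_0^t|b_{t'}|^2dt'\le K$, and $\theta_t=0$ otherwise. Then $\int_0^T|\theta_t|^2dt\le K/2$. Define
\[
M:=\exp\Big(\int_0^T\theta_t\cdot d\beta_t-\frac12\int_0^T|\theta_t|^2dt\Big),
\qquad d\QQ:=M\,d\PP .
\]
By Novikov's criterion and Girsanov's theorem \cite[Chapter VIII]{RY}, $\QQ$ is a probability measure that agrees with $\PP$ on $\F_0$, and $\wt\beta_t:=\beta_t-\int_0^t\theta_{t'}dt'$ is an $(\F_t)$-Brownian motion on $[0,T]$ under $\QQ$. Moreover, $M^{-1}$ is the stochastic exponential of $-\int\theta\cdot d\beta$ multiplied by $\exp(\int_0^T|\theta_t|^2dt)$, so $\E M^{-1}\le e^{K/2}$. The Cauchy--Schwarz inequality and $\varphi^2\le\varphi$ give
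\begin{equation}\label{CS}
\E\big[\varphi(X_T)\ind_{\{Y\le K\}}\big]\le e^{K/4}\,\E_\QQ\big[\varphi(X_T)\ind_{\{Y\le K\}}\big]^{1/2}.
\end{equation}

Given $L>0$, choose $\wt R\in C_c^\infty(V)$ equal to $R$ on $\{|x|<L\}$. Let $\wt X=(\wt x,\wt y)$ solve \eqref{Langevin} with potential $\wt R$, noise $\wt\beta$ and initial value $X_0$. On the event
\[
\Omega_L:=\Big\{Y\le K,\ \sup_{0\le t\le T}|x_t|<L\Big\},
\]
we have $\sqrt2\,\theta=b$ on $[0,T]$. So $X$ and $\wt X$ solve the same integral equation there, path by path. Its drift is Lipschitz and its noise is additive, hence $X=\wt X$ on $\Omega_L$. In particular, $\wt R(\wt x_0)-\wt R(\wt x_T)\le K$ on $\Omega_L$. Therefore
\[
\E_\QQ\big[\varphi(X_T)\ind_{\Omega_L}\big]
\le e^K\,\E_\QQ\Big[e^{-\wt R(\wt x_0)}\,e^{\wt R(\wt x_T)}\varphi(\wt X_T)\Big]
=e^K\int\varphi\,d\gamma .
\]
The equality is the invariance of $e^{-\wt R}\gamma$ from Lemma~\ref{LEM:Langevin}, tested against $e^{\wt R}\varphi$; recall that $X_0$ has law $\gamma$ under $\QQ$. Since $x$ is continuous, $\Omega_L$ increases to $\{Y\le K\}$ as $L\to\infty$. Inserting the resulting bound into \eqref{CS} completes the proof.
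\end{proof}

\subsection{Proof of Theorem~\ref{THM:QI}}

There is nothing to prove at time $0$, so fix $T>0$. Let $\varphi:\HH^0\to[0,1]$ be continuous. By \eqref{projected}, Proposition~\ref{PROP:Girsanov} applies to $X=\Pi_N\uu$, with the choices \eqref{choice}, $R=R_N$ and $b=b_N$. Combining it with Proposition~\ref{PROP:tight}, we get
\[
\E\,\varphi(\Pi_N\uu(T))\le e^K\Big(\int\varphi\circ\Pi_N\,d\vec\mu_s\Big)^{1/2}+\delta(K)
\]
for all $N$ and $K$. As $\Pi_N$ converges strongly to the identity on $\HH^0$, dominated convergence yields the same inequality with $\Pi_N$ removed.

Let $F\subset\HH^0$ be closed and non-empty. Taking $\varphi=\max(0,1-j\operatorname{dist}(\cdot,F))$ and sending $j\to\infty$, we obtain
\[
\PP\big(\uu(T)\in F\big)\le e^K\,\vec\mu_s(F)^{1/2}+\delta(K).
\]
By inner regularity of $\Law(\uu(T))$, this extends to every Borel set $F$. If $\vec\mu_s(F)=0$, then $\PP(\uu(T)\in F)\le\delta(K)$ for every $K$, and so $\PP(\uu(T)\in F)=0$. Thus $\Law(\Phi_T(\uu_0;\xi))\ll\vec\mu_s$. \qed

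\end{document}
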